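\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\eps}{\varepsilon}
\begin{document}
\title{Exact specific heat of weakly pinned elastic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We consider classical elastic media with any finite number of
components, pinned by Gaussian disorder in dimension $d\geq2$. We prove
that the variational specific heat of Schehr, Giamarchi and Le Doussal
becomes exact at weak disorder, uniformly in the volume. Up to a
vanishing error it is a lower bound at each temperature across the
pinning peak, and the relative difference tends to zero in $L^1$. In
$d=2$ this includes the nonperturbative Larkin mass. In $d=3$ the sum of
all corrections, droplets included, has relative size at most of order
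$\ln R_c/R_c$ after smoothing in temperature, $R_c$ being the Larkin
length. At strong periodic disorder the variational formula fails, and
we obtain the one that replaces it at high temperature.
\end{abstract}
\maketitle

The specific heat of a classical glass departs from equipartition for two
reasons that are hard to separate: anharmonic vibrations inside an energy
minimum, and transitions between nearly degenerate minima. The latter are
usually described as two level systems \cite{AHV} or droplets \cite{FH}.
This description can be tested against exact solutions in one dimension
\cite{ML}. In higher dimensions one relies mostly on mean field
approximations whose accuracy is unknown.

Pinned elastic media, such as interfaces and vortex lattices
\cite{Blatter,GL}, are a case in point. With the replica variational
method of M\'ezard and Parisi \cite{MP}, Schehr, Giamarchi and Le Doussal
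\cite{SGL} obtained a closed formula for their specific heat. It predicts
an excess over equipartition which starts linearly in $T$ and goes
through a peak. They supported the neglect of droplets by a scaling
estimate, and treated the quantum regime in the same approximation
\cite{SGLq}. Ben Arous and Kivimae \cite{BK} have since established the
free energy when the number $N$ of displacement components tends to
infinity at fixed volume and mass. At finite $N$ there are rigorous
bounds on the roughness and energy fluctuations of ground states
\cite{DEHP}, but we know of none that determines the specific heat in the
thermodynamic limit. Weak disorder does not make this a routine
expansion. The system is expected to be glassy beyond the Larkin length
$R_c$ for any disorder in $d\leq4$, and in $d=2$ even the first order low
temperature slope diverges. Moreover an estimate of the free energy does
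not fix the sign of its second derivative at a given temperature.

In this Letter we prove that the formula of \cite{SGL} is asymptotically
exact at weak disorder, for every $N$ and every $d\geq2$, with explicit
error rates. No ansatz on replicas or metastable states is made. We first
bound the energy fluctuations from below at each temperature. We then
determine the free energy, which shows that this bound is saturated.

The displacements $u_x\in\mathbb{R}^N$ live on a periodic lattice of
$\Omega=L^d$ sites, with energy
\begin{equation}
H=\tfrac12u\cdot\Phi u+W(u),\qquad W(u)=\sum_xW_x(u_x).
\end{equation}
The real symmetric matrix $\Phi$ is translation invariant, with
$c_-(q^2+m^2)\leq\Phi(q)\leq c_+(q^2+m^2)$ in the Brillouin zone. The
regulator $m$ is arbitrary in $[1/L,1]$, and the physical limit is
$L\to\infty$, $m\to0$. The $W_x$ are independent centered Gaussian
functions with $\overline{W_x(u)W_x(u')}=\delta\,R(u-u')$ and
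$R(u)=\int_ke^{ik\cdot u}$. Here $\int_k$ is the integral against an even
probability measure on $k\neq0$ with all moments finite. This covers
Bragg glasses as well as manifolds in smooth short range disorder.

We write $\beta=1/T$, $\langle\cdot\rangle$ for the thermal average,
$\E=\overline{\langle\cdot\rangle}$, and $u^1,u^2,\dots$ for independent
thermal copies in one sample. $\Var$ and $\Cov$ are thermal. If $f$ is
the mean free energy per site minus that of the pure system, the specific
heat per site is
\begin{equation}
C_v=\beta^2\,\overline{\Var H}/\Omega=C_{eq}-T\partial_T^2f,
\end{equation}
with $C_{eq}=N/2$. At finite $L$, $W$ and its derivatives grow at most
linearly, with prefactors that have Gaussian tails. This justifies the
differentiations and integrations by parts below. Constants $K$ may
change from line to line. They, and the constants in $O(\cdot)$, never
depend on $L$, $m$, $\delta$ or $T$.

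Let $\int_q=\Omega^{-1}\sum_q$, $g_\mu=\int_q(\Phi(q)+\mu)^{-1}$ and
$J(\mu)=\int_q\tr(\Phi(q)+\mu)^{-2}$, so that
$\|\partial_\mu g_\mu\|\leq J\leq N/\mu^2$. The number per site of
eigenvalues of $\Phi$ up to $\lambda$ obeys
$n(\lambda)\leq K\min(1,\lambda^{d/2})$. Hence
\begin{equation}
J(\mu)\leq K\times\begin{cases}
\mu^{-1}&d=2,\\ \mu^{-1/2}&d\geq3,\\ \ln(2+1/\mu)&d\geq4.
\end{cases}\label{J}
\end{equation}
For an $N\times N$ matrix $g\geq0$ we set $a_k=T\,k\cdot gk$ and
\begin{align}
f_1(g)&=-\frac{\delta}{2T}\int_k(1-e^{-a_k}),\\
C_1(g)&=\frac{\delta}{T^2}\int_k
\big[1-e^{-a_k}(1+a_k+\tfrac12a_k^2)\big].
\end{align}
At fixed $g$, $C_1=-T\partial_T^2f_1$. Both $f_1$ and $TC_1$ are
Lipschitz in $g$, with constant $K\delta$. The result of \cite{SGL} reads
$C_{\rm var}=C_{eq}+C_1(g_\Sigma)$. For $\Phi=cq^2$ the Larkin mass
$\Sigma=c/R_c^2$ solves the marginality condition
\begin{equation}
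\frac{\delta}{N}\int_kk^4e^{-a_k}\int_q(cq^2+\Sigma)^{-2}=1,\label{MC}
\end{equation}
and $\Sigma=0$ when there is no solution. We define a temperature scale
and a small parameter by
\begin{equation}
\begin{aligned}
T_*&=1,&\eps&=\delta^{1/5}&&(d\geq3),\\
T_*&=1/\ln(1/\delta),&\eps&=T_*^{1/2}&&(d=2).
\end{aligned}
\end{equation}
Fix any $\Lambda>0$. For $T\leq\Lambda T_*$ and small $\delta$, the
infinite volume solution of (\ref{MC}) satisfies
\begin{equation}
\Sigma\asymp\delta\ \ (d=2),\qquad0\leq\Sigma\leq K\delta^2\ \ (d\geq3).
\label{Sigma}
\end{equation}

Our main result holds for any $\Sigma(T)$ obeying (\ref{Sigma}).
{\it There are $K$ and $\delta_0>0$ such that, for $\delta<\delta_0$, all
$L$ and $m$, and every $0<T\leq\Lambda T_*$,}
\begin{equation}
C_v(T)\geq C_{\rm var}(T)-K\eps\,\delta/T^2.\label{lower}
\end{equation}
{\it This bound is saturated, in the sense that}
\begin{align}
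\int_0^{\Lambda T_*}T^2|C_v-C_{\rm var}|\,dT&\leq K\eps\,\delta\,T_*,
\label{L1}\\
\int_0^{\Lambda}|C_v-C_{\rm var}|\,dT&\leq K\delta^{11/10}\quad(d\geq3).
\label{L1b}
\end{align}
In the physical limit $C_{\rm var}-C_{eq}$ has its peak at
$T\asymp T_*$, where it is of order $\delta/T^2$. So $\eps$ is a relative
error on the contribution of disorder. We also prove, for all $T>0$,
\begin{align}
0\leq f-f_1(g_0)&\leq K\delta^2\ln(1/\delta)&&(d\geq3),\label{f3}\\
|f-f_1(g_\delta)|&\leq K\delta\sqrt{\ln(2+\beta)}&&(d=2),\label{f2}
\end{align}
with no logarithm in (\ref{f3}) if $d\geq4$.

We begin with (\ref{lower}). For a vector field $Z(u)$ on
$\mathbb{R}^{N\Omega}$ let $D=\beta Z\cdot\nabla H-\nabla\cdot Z$.
Integration by parts gives
$\langle D\phi\rangle=\langle Z\cdot\nabla\phi\rangle$. Using this with
$\phi=1,H,D$ to expand $\Var(\beta H-D)\geq0$, we get
\begin{equation}
\Omega C_v\geq\E\big[2\nabla\cdot Z-\tr(\nabla Z)^2
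-\beta Z\cdot H''Z\big].\label{CR}
\end{equation}
This is an inequality of Bogoliubov--Mermin type \cite{Mermin}. Removing
the harmonic part of $\Var H$ by a dilation is also the idea of
harmonically mapped averaging \cite{HMA}. Our task is to choose $Z$ so
that (\ref{CR}) is sharp to order $\delta$, and to evaluate it without
knowing the state at large scales.

Let $P$ project on the eigenvalues of $\Phi$ above $\mu$. We split $u$
into fast modes $\xi=Pu$ and slow modes $v=u-\xi$, and set
$\hat G=P\Phi^{-1}$, $\hat g=\hat G_{xx}$, $\Gamma=T\hat g$. Comparing
eigenvalues gives
\begin{equation}
\|\hat g-g_\mu\|\leq2\mu J(\mu),\qquad\tr(\hat G^2)_{xx}\leq4J(\mu).
\label{sharp}
\end{equation}
We choose $\mu=\beta\delta/\eps$. For $T\leq\Lambda T_*$, (\ref{J}) and
(\ref{sharp}) give
\begin{equation}
\begin{aligned}
\|\Gamma\|&\leq K,&\delta J(\mu)&\leq K\eps^2,\\
T^2n(\mu)&\leq K\eps\delta,&T\|\hat g-g_\Sigma\|&\leq K\eps.
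\end{aligned}\label{small}
\end{equation}

We compare $\xi_x$ with a Gaussian by Stein's method \cite{Stein}. Primes
denote derivatives in $\xi_x$ at fixed $v$, and
$\langle\cdot\rangle_0$ the average over a centered Gaussian $\xi_x$ of
covariance $\Gamma$, at fixed $v$. For a vector $S$ and a scalar $\phi$
define
\begin{align*}
{\cal A}S&=\xi_x\cdot S-\tr\Gamma S',\qquad\Delta\phi=\tr\Gamma\phi'',\\
{\cal S}\phi&=\int_0^1ds\int\gamma_\Gamma(d\eta)\,
\phi'(s\xi_x+\sqrt{1-s^2}\,\eta),
\end{align*}
where $\gamma_\Gamma$ is that Gaussian law. Gaussian integration by parts
gives ${\cal AS}\phi=\phi-\langle\phi\rangle_0$ and
\begin{equation}
\begin{aligned}
\langle\phi\,{\cal A}S\rangle_0&=\langle S\cdot\Gamma\phi'\rangle_0,\\
\langle({\cal A}S)^2\rangle_0&=
\langle S\cdot\Gamma S+\tr(\Gamma S')^2\rangle_0.
\end{aligned}\label{gauss}
\end{equation}
In the true Gibbs measure, $\langle D\rangle=0$ for $Z_y=\hat G_{yx}S$
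yields, for any $S(\xi_x,v)$ and in each sample,
\begin{equation}
\langle{\cal A}S\rangle=-\langle S\cdot(\hat GW')_x\rangle.\label{ward}
\end{equation}

Now let $Y_x=W_x-\frac12\xi_x\cdot W_x'$ and $\theta_x=\xi_x\cdot Y_x'$,
and put
\begin{align*}
F_x&={\cal S}(W_x-\tfrac12\Delta W_x)-\tfrac12W_x',\\
\tilde F_x&=Y_x'+{\cal S}\Delta Y_x.
\end{align*}
Since ${\cal A}\phi'=\xi_x\cdot\phi'-\Delta\phi$, these solve
${\cal A}F_x=Y_x-\langle Y_x\rangle_0$ and
${\cal A}\tilde F_x=\theta_x-\langle\theta_x\rangle_0$. Our trial field
is $Z=\frac12\xi+\hat GF$. As $Z=PZ$, only derivatives at fixed $v$ enter
the traces in (\ref{CR}). We eliminate $\xi\cdot F$ by (\ref{ward}), and
$\xi\cdot\Phi\xi$ by $\beta\langle\xi\cdot\nabla H\rangle=\tr P$. This
leaves
\begin{multline}
T^2(\Omega C_v-\tfrac12\tr P)\geq
\E\Big[\frac T2\sum_x\theta_x+TF\cdot\hat G(2Y'-F)\\
-T^2\tr(\hat GF')^2-T\,\hat GF\cdot W''\hat GF\Big],\label{four}
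\end{multline}
where $F'$ and $W''$ are block diagonal.

All the fields in (\ref{four}) are built from local ones which are linear
in the disorder. With $W_x(u)=\int e^{ik\cdot u}dW_x(k)$, these have the
form ${\sf A}_x=\int\varphi(k,\xi_x)e^{ik\cdot v_x}dW_x(k)$. We say that
${\sf A}$ is of class $p$ if $\varphi$ and each of its $\xi_x$
derivatives is bounded by $(1+|\xi_x|)^p$ times a polynomial in $|k|$.
Derivatives, $\Delta$ and ${\cal S}$ preserve the class, since
$\|\Gamma\|\leq K$. So $W',F,F'$ are of class 0, and $Y',\tilde F$ are of
class 1. For two local fields and a translation invariant matrix
${\cal M}$, two integrations by parts in the disorder give exactly
\begin{equation}
\E[{\sf A}\cdot{\cal M}{\sf B}]=\Omega\,\E\psi(\xi_x)
+\beta^2\E[\rho\cdot{\cal M}\tilde\rho].\label{ibp}
\end{equation}
Here, with overlines taken at fixed configurations,
\begin{align*}
\psi(\xi_x)&=\overline{{\sf A}_x\cdot{\cal M}_{xx}{\sf B}_x},\\
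\rho_x&=\overline{{\sf A}_x(u^1)[W_x(u_x^1)-W_x(u_x^2)]},\\
\tilde\rho_x&=
\overline{{\sf B}_x(u^1)[W_x(u_x^1)+W_x(u_x^2)-2W_x(u_x^3)]}.
\end{align*}
The point is that $\psi$ does not depend on the slow modes, by
stationarity. For ${\sf A}$ of class 0 and ${\sf B}$ of class $p$ one has
$|\rho_x|\leq K\delta$ and $|\tilde\rho_x|\leq K\delta(1+|\xi_x^1|)^p$.

Take first ${\sf A}={\sf B}$ of class 0 and ${\cal M}=\hat G^2$. Then
\begin{equation}
\E|(\hat G{\sf A})_x|^2\leq K\delta J(\mu)+K(\beta\delta/\mu)^2
\leq K\eps^2.\label{GA}
\end{equation}
Eq.~(\ref{ward}) with $S=\xi_x$ now gives $\E|\xi_x|^2\leq K$. Next let
${\sf A}$ be of class 0 and ${\sf B}$ of class 1, with
$\|{\cal M}_{xx}\|\leq K$ and $\beta^2\delta\|{\cal M}\|\leq K\eps$. The
last term of (\ref{ibp}) is $O(\Omega\eps\delta)$. Since
$|{\cal S}\psi|\leq K\delta(1+|\xi_x|)$, (\ref{ward}) and (\ref{GA}) give
$\E\psi=\langle\psi\rangle_0+O(\eps\delta)$. Therefore
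\begin{equation}
\Omega^{-1}\E[{\sf A}\cdot{\cal M}{\sf B}]=
\overline{\langle{\sf A}_x\cdot{\cal M}_{xx}{\sf B}_x\rangle_0}
+O(\eps\delta).\label{quad}
\end{equation}
This applies to ${\cal M}=T\hat G$, of norm at most $T/\mu$. It also
applies to ${\cal M}_{xy}{\sf B}=T^2\hat G_{xy}{\sf B}\hat G_{yx}$, of
norm at most $T^2\sum_y\|\hat G_{xy}\|^2\leq4T^2J(\mu)$.

We can now evaluate (\ref{four}) per site, up to $O(\eps\delta)$. By
(\ref{quad}) and (\ref{gauss}), the second and third terms add up to
$\overline{\Var_0Y_x}$. In the fourth we integrate $W_x''$ by parts in
the disorder. With $z=(\hat GF)_x$ evaluated at $u^1$,
\begin{multline*}
T\,\E[z\cdot W_x''z]=2\,\E\big[z\cdot\overline{W_x''\Gamma F_x}\big]\\
-\delta\,\E\big[z\cdot(R''(0)-R''(u_x^1-u_x^2))z\big],
\end{multline*}
which is $O(\eps\delta)$ by (\ref{GA}). For the first term we use
(\ref{ward}) with $S=\tilde F_x$, then (\ref{quad}) and (\ref{gauss}). It
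equals
\begin{equation}
\tfrac12T\,\E\langle\theta_x\rangle_0
-\tfrac12\overline{\Cov_0(\theta_x,W_x)}.\label{first}
\end{equation}
The functions $\varphi$ of $W_x$, $Y_x$ and $\theta_x$ are $e^{it}$,
$(1-it/2)e^{it}$ and $\frac12(it+t^2)e^{it}$, where $t=k\cdot\xi_x$ has
variance $a_k=k\cdot\Gamma k$ under $\langle\cdot\rangle_0$. Their means
are $e^{-a_k/2}$ times $1$, $1+a_k/2$ and $-a_k^2/2$. Thus
\begin{align*}
\overline{\Var_0Y_x}&=\delta\int_k
\big[1+\tfrac14a_k-(1+\tfrac12a_k)^2e^{-a_k}\big],\\
\overline{\Cov_0(\theta_x,W_x)}&=\frac\delta2\int_k(a_k+a_k^2e^{-a_k}),
\end{align*}
and the first line minus half the second is exactly $T^2C_1(\hat g)$.

The unknown state of the slow modes survives only in the first term of
(\ref{first}), and this term has a favorable sign. One integration by
parts in the disorder gives
\[
T\,\E\langle\theta_x\rangle_0=\frac\delta2\int_ka_k^2e^{-a_k/2}\,
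\E\big[O_ke^{-ik\cdot\xi_x}\big],
\]
with $O_k=1-\langle e^{ik\cdot v_x}\rangle e^{-ik\cdot v_x}$. Apply
(\ref{ward}) to $S=O_k\,{\cal S}e^{-ik\cdot\xi_x}$, for which
$|S|\leq2|k|$. By (\ref{GA}) we may then replace $e^{-ik\cdot\xi_x}$ by
$e^{-a_k/2}$ at a cost $O(\eps\delta)$. But
$\langle O_k\rangle=1-|\langle e^{ik\cdot v_x}\rangle|^2\geq0$, so
$T\,\E\langle\theta_x\rangle_0\geq-K\eps\delta$. Since
$\tr P=\Omega(N-n(\mu))$, (\ref{small}) completes the proof of
(\ref{lower}).

We turn to the free energy. For any translation invariant $G\geq0$, with
$g=G_{xx}$, define
\[
V_G(v)=-T\ln\int\gamma_{TG}(du)\,e^{-\beta W(v+u)}.
\]
Then $f_G=\overline{V_G(v)}/\Omega$ is independent of $v$, and
$f=f_{\Phi^{-1}}$. Thermal averages now refer to this system at $v=0$. We
use the statistical tilt symmetry \cite{STS}: weighting by $e^{j\cdot u}$
amounts to translating $u$ and the disorder together by $TGj$, which
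preserves the law of the disorder. It gives
\begin{equation}
\overline{\ln\langle e^{j\cdot u}\rangle}=\tfrac12Tj\cdot Gj,\qquad
\overline{\Cov u}=TG.\label{sts}
\end{equation}
Also $\langle u\rangle=-G\langle W'\rangle=-G\nabla V_G(0)$. The means of
$\nabla V_G$ and $\nabla^2V_G$ vanish, that is
\begin{equation}
\E W'=0,\qquad\overline{\Cov W'}=T\,\E W''.\label{white}
\end{equation}
With $X=k\cdot u_x$ and $Q_k=\overline{|\langle e^{iX}\rangle|^2}$,
integration by parts in the disorder gives
\begin{equation}
\begin{aligned}
\E W_x&=-\beta\delta\int_k(1-Q_k),\\
\E W_x''&=\beta\delta\int_kkk^T(1-Q_k).
\end{aligned}\label{EW}
\end{equation}

A lower bound on $f_G$ follows by subharmonicity, an argument familiar
for almost periodic functions and Lyapunov exponents \cite{sub}. The
function $\ell(z)=\overline{\ln|\langle e^{zX}\rangle|}$ is subharmonic
in $z=s+it$. Indeed it is an average of subharmonic functions bounded
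above by $\ln\langle e^{sX}\rangle$, which is convex in $s$ and
integrable. By tilt symmetry $\ell(s+it)=a_ks^2/2+\ell(it)$. So
$\ell(z)-{\rm Re}(a_kz^2/2)$ is subharmonic and depends only on $t$,
hence is convex in $t$. It is even and vanishes at $t=0$, so it is
nonnegative. Jensen's inequality gives
$Q_k\geq e^{2\ell(i)}\geq e^{-a_k}$. Since
$2\delta\,\partial_\delta f_G=\E W_x$,
\begin{equation}
f_1(g)\leq f_G\leq0.\label{flow}
\end{equation}

For the upper bound we vary the mass, as in the functional
renormalization group \cite{FRG}, and take $G=(\Phi+\mu)^{-1}$. By
(\ref{sts}),
\begin{align*}
2\partial_\mu f_G&=M\equiv\overline{|\langle u_x\rangle|^2},\\
2\partial_\mu f_1(g_\mu)&=M_1\equiv
\delta\int_ke^{-a_k}\,k\cdot(G^2)_{xx}k,
\end{align*}
and by (\ref{flow}) both free energies vanish as $\mu\to\infty$. Let
$U(v)=\int\gamma_{TG}(du)W(v+u)$ and $\hat u=-G\nabla U(0)$, so that
$\overline{|\hat u_x|^2}=M_1$. By stationarity in $v$,
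$\overline{\langle u\rangle\cdot\hat u}
=-\overline{V_G\tr(G^2\nabla^2U)}$. Integrating $U$ by parts in the
disorder gives
\begin{equation}
\overline{\langle u_x\rangle\cdot\hat u_x}=
\delta\int_ke^{-a_k/2}\,k\cdot(G^2)_{xx}k\;\E e^{iX}.\label{proj}
\end{equation}
To compute $\E e^{iX}$, set $b=k\cdot(GW')_x$, $\chi(t)=\E e^{itX}$ and
$\omega(t)=\E[be^{itX}]$. Thermal integration by parts gives
$\E[(X+b)e^{itX}]=ia_kt\chi$. A tilt by $e^{sX}$ leaves $b$ unchanged and
shifts $X$ by $sa_k$, so it multiplies $\omega$ by $e^{ia_kts}$.
Differentiating at $s=0$ and using $\langle X\rangle=-\langle b\rangle$,
we obtain the pair of equations
\begin{equation}
\begin{aligned}
(\partial_t+a_kt)\chi&=-i\omega,\\
(\partial_t+a_kt)\omega&=-i\,\E[\langle b\rangle be^{itX}].
\end{aligned}
\end{equation}
As $\omega(0)=0$, we have $|\omega(t)|\leq t\,\E b^2$ for $t\geq0$, and
then $|\chi(1)-e^{-a_k/2}|\leq\frac12\E b^2$. By (\ref{white}) and
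(\ref{EW}), $\E b^2\leq k^2(M+K\delta J)$. Inserting this in (\ref{proj})
and expanding $\overline{|\langle u_x\rangle-\hat u_x|^2}\geq0$ gives
\[
M\geq M_1-K\delta J\,(M+\delta J).
\]
Either $M\geq M_1$ or $0\leq M<M_1\leq K\delta J$. In both cases
\begin{equation}
M_1-M\leq K\min\big[\delta J,(\delta J)^2\big].\label{larkin}
\end{equation}
The crossover $\delta J(\mu)\sim1$ is, up to a constant, the marginality
condition (\ref{MC}). For $d\geq3$, integrating (\ref{larkin}) over
$\mu>0$ and using (\ref{J}) and (\ref{flow}) proves (\ref{f3}). For $d=2$
we integrate it over $\mu>\delta$ and use $M\geq0$ below, which gives
$f\leq f_1(g_\delta)+K\delta$.

In $d=2$, $g_0$ diverges and we must still show that the modes beyond
$R_c$ gain little energy. We return to $G=\Phi^{-1}$. A Gaussian
maximizes the entropy at given covariance, and $\ln\det$ is concave. By
(\ref{sts}), disorder therefore cannot raise the mean entropy. As
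$f\leq0$ it cannot raise the mean energy either, so
\begin{equation}
\tfrac12\overline{\langle u\rangle\cdot\Phi\langle u\rangle}
\leq-\E W\leq\beta\delta\Omega.\label{el}
\end{equation}
Split $u=\xi+v$ as before, now with $\mu=\delta$, and let $p$ be the
Gibbs density of $v$. Its relative entropy with respect to the pure
density is nonnegative, which means $\Omega f\geq\E V_{\hat G}(v)$. At
fixed $v$, $V_{\hat G}$ is $\sqrt{\delta\Omega}$-Lipschitz in the
standard Gaussian coordinates of $W$. By Gaussian concentration its
centered version $\tilde V$ obeys
$\overline{e^{-s\tilde V}}\leq e^{s^2\delta\Omega/2}$. For a nonrandom
density $r$ set $I=\E\ln(p/r)$. As in \cite{bias}, we average the
inequality
$-s\langle\tilde V\rangle\leq\langle\ln(p/r)\rangle
+\ln\int re^{-s\tilde V}$
and optimize over $s>0$. With (\ref{flow}) this gives
\begin{equation}
f\geq f_1(\hat g)-\sqrt{2\delta I/\Omega}.\label{info}
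\end{equation}

If there are no slow modes, $I=0$. Otherwise take $r$ centered Gaussian
with covariance $\kappa T\Phi^{-1}$ on these modes, where
$\kappa=1+2\beta^2\delta/n(\delta)$. By (\ref{sts}) and (\ref{el}),
$-\E\ln r\leq\frac12\ln\det(2\pi e\kappa T\Phi^{-1})$, the determinant
being over slow modes. Stam's inequality \cite{Stam} states that the
entropy of $p$ is at least $\frac12\ln\det(2\pi e\,{\cal I}^{-1})$, with
${\cal I}=\Cov(\nabla\ln p)$. Now $\nabla\ln p$ is the mean of
$-\beta\nabla_vH$ given $v$. So ${\cal I}\leq\beta\langle H''\rangle$ on
the slow modes, and $\overline{\cal I}\leq\beta(\Phi+K\beta\delta)$ by
(\ref{EW}). Using the concavity of $\ln\det$ again,
\[
\frac{2I}{\Omega}\leq n(\delta)\ln\kappa
+\int_0^\delta dn(\lambda)\ln\Big(1+\frac{K\beta\delta}{\lambda}\Big).
\]
Since $n(\lambda)\leq K\lambda$, this is at most $K\delta\ln(2+\beta)$.
Finally $\|\hat g-g_\delta\|\leq K$ by (\ref{sharp}), so (\ref{info})
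completes the proof of (\ref{f2}).

We can now prove saturation. By (\ref{Sigma}), replacing $\Sigma(T)$ by
$\Sigma_0=0$ for $d\geq3$, or by $\Sigma_0=\delta$ for $d=2$, changes
$T^2C_{\rm var}$ by $O(\eps\delta)$. Let $\tilde f=f-f_1(g_{\Sigma_0})$
and
\[
\tilde C=C_v-C_{eq}-C_1(g_{\Sigma_0})=-T\partial_T^2\tilde f.
\]
Let $\zeta\geq0$ be a fixed smooth function of $T/T_*$, equal to 1 on
$[0,\Lambda]$ and to 0 beyond $2\Lambda$. At finite $L$, $\tilde f$ is
bounded, so $T\partial_T\tilde f\to0$ along a sequence $T\to0$. Two
integrations by parts, with (\ref{f3}) or (\ref{f2}), give
\[
\int_0^\infty\!\zeta T^2\tilde C\,dT\leq
K\int_0^{2\Lambda T_*}\!T|\tilde f|\,dT\leq K\eps\delta T_*.
\]
By (\ref{lower}), used with $2\Lambda$,
$T^2|\tilde C|\leq T^2\tilde C+K\eps\delta$. This proves (\ref{L1}).

To remove the weight $T^2$ for $d\geq3$ we need one more bound at low
temperature. Take $Z=\frac12(u-\langle u\rangle)$ in (\ref{CR}). With
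$w^{ab}=u_x^a-u_x^b$ it gives
\[
C_v-C_{eq}\geq\tfrac14\beta\,
\E\big[w^{12}\cdot(W_x'(u_x^1)-W_x''(u_x^1)w^{13})\big].
\]
Integration by parts in the disorder replaces $W_x'$ and $W_x''$ by
$-\beta\delta$ times, respectively,
\begin{gather*}
R'(w^{12})-2R'(w^{13}),\\
R''(0)+R''(w^{12})+R''(w^{13})-3R''(w^{14}).
\end{gather*}
The quadratic part of $R$ cancels in both thermal averages. Hence
$C_v-C_{eq}\geq-K\beta^2\delta\,\E\Psi(w^{12})$, with
$\Psi(w)=\min(|w|^2,|w|^4)$. Let $w$ be one component of $w^{12}$ and
$\phi=w-\tanh w$, so that $\phi^2\leq w\phi\asymp\Psi(w)$ and
$0\leq\phi'\leq w^2$. Eq.~(\ref{ward}), with $\mu=\delta$ and applied to
both copies, gives
\[
\E[w\phi]\leq KT\,\E w^2+\E[y\phi].
\]
Here $y$ is the difference between the copies of the same component of
$v_x-(\hat GW')_x$. Eqs.~(\ref{sts})--(\ref{EW}) and $1-Q_k\leq a_k$ give
$\E w^2\leq KT$ and $\E y^2\leq KT\sqrt\delta$. By Cauchy--Schwarz,
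$\E\Psi\leq K(T^2+T\sqrt\delta)$, so
\begin{equation}
C_v-C_{eq}\geq-K\delta(1+\sqrt\delta/T).\label{lowT}
\end{equation}
We use $C_v\geq0$ for $T<\delta^{3/2}$, (\ref{lowT}) up to
$T=\delta^{1/10}$, and (\ref{lower}) above. Since $C_1\leq K\delta T$,
the negative part of $\tilde C$ has integral $O(\delta^{11/10})$ on
$[0,2\Lambda]$. Integration by parts gives
$\int\zeta\tilde C\,dT\leq K\sup|\tilde f|$, which is smaller by
(\ref{f3}). As $|C_1(g_\Sigma)-C_1(g_0)|\leq K\delta^2T$, (\ref{L1b})
follows.

Let us now discuss these results in the physical limit. At any fixed
$T/T_*$, weak disorder strictly raises the specific heat. For
$\eps^{1/3}\ll T/T_*\ll1$, (\ref{lower}) gives
$C_v-C_{eq}\geq AT(1-o(1))$ with
\begin{equation}
A=\frac\delta6\int_k(k\cdot g_{\Sigma_0}k)^3.
\end{equation}
The bounds pass to any limit point of the measure $C_v\,dT$, so they also
control possible latent heats. In $d=2$, for $\Phi=cq^2$, one has
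$g_\Sigma=\ln(1/\delta)/(4\pi c)+O(1)$. The peak lies at
$T\propto1/\ln(1/\delta)$ and its height is proportional to
$\delta\ln^2(1/\delta)$. Plain perturbation theory has $g=\infty$ and
misses this peak altogether.

In $d=3$, where $R_c\sim1/\delta$, averaging over temperature gives a
much smaller error. The second difference of (\ref{f3}) at $T,2T,3T$
reads
\begin{multline}
\int_T^{3T}\frac{T-|t-2T|}{T^2}\,\frac{C_v(t)-C_{eq}}{t}\,dt\\
=A\Big[1+O\Big(T+\frac{\delta\ln(1/\delta)}{T^2}\Big)\Big].
\end{multline}
The linear law thus holds on average, from both sides, down to
$T^2\sim\ln R_c/R_c$. The error includes the droplets of all sizes and
their interactions. For a vortex lattice ($N=2$), compression and bounded
dispersion of the moduli are covered as well, with
\[
g_0=\frac12\int_q\Big[\frac1{c_{66}q_\perp^2+c_{44}q_z^2}
+\frac1{c_{11}q_\perp^2+c_{44}q_z^2}\Big].
\]

The variational formula does not remain exact at strong disorder. Let $R$
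be periodic. Since $\Phi^{-1}\geq1/K$, the pure Gaussian field is the sum
of a white noise of variance $T/K$ and an independent Gaussian field. For
large $T$ this noise, folded into the unit cell $\cal C$, has a density
which is uniform up to a factor $1+O(e^{-T/K})$. Averaging over it at
each site gives, for all $\delta$,
\begin{equation}
f=-T\,\overline{\ln\int_{\cal C}\frac{du}{|{\cal C}|}e^{-\beta W_x(u)}}
+O(Te^{-T/K}).
\end{equation}
So for $\delta\to\infty$ and $T=\tau\sqrt\delta$, $C_v-C_{eq}$ converges,
weakly in $\tau$, to the mean specific heat of one particle in one cell.
For $N=1$ and $R=\cos u$ the cell integral is $I_0(\sigma/\tau)$, where
the random amplitude $\sigma$ has $\overline{\sigma^2}=2$ and
$\overline{\sigma^4}=8$. The limit is then
$\tau^{-2}-\frac32\tau^{-4}+O(\tau^{-6})$. On the other hand the left
side of (\ref{MC}) is at most $K/\tau^2$ for $\Sigma\geq1$. At large
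$\tau$ this forces $\Sigma<1$, so $a_k\to\infty$ and
$C_{\rm var}-C_{eq}\to\tau^{-2}$, a different value.

To summarize, we have determined the specific heat of weakly pinned
elastic media to leading order in the disorder, at finite $N$ and in the
thermodynamic limit. The excess over equipartition, its linear rise and
its peak, predicted in \cite{SGL}, belong to the model itself. Two
questions are not settled here. One is the limit $T\to0$ of
$(C_v-C_{eq})/T$ at fixed disorder, which lies below our temperature
windows. The other is an upper bound at each temperature, which would
require excluding even very weak phase transitions.

\end{document}
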